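# Giant Clusters in Random Ad Hoc Networks Beyond the Average Degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** The giant cluster of a random ad hoc network is often described by the random graph formula, whose only parameter is the average degree. We prove that this formula is never exact when the average degree is finite and exceeds one, and we determine its leading correction, an explicit sum over closed loops. The error is of second order, uniformly over all connection probabilities that decrease with distance and down to the edge of the critical window. The result holds in every dimension $d\ge2$.

## I. Introduction

Many real networks are embedded in space, and their links become less likely with distance. Such networks contain short cycles, which are rare in the random graphs of Erdős and Rényi [1]. It is natural to ask how much of random graph theory remains valid for them.

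Ad hoc radio networks are a basic example, and the size of their largest cluster measures how many users can communicate. Németh and Vattay [2] introduced a "fractal" model with a power law connection probability. They concluded from simulations that the giant cluster is the same function of the average degree as in a random graph.

Rigorous work has followed two directions. The first recovers the random graph formula in a limit, at fixed average degree and without a rate. Penrose [3] did this for diverging range (see also [4]), and Meester, Penrose and Sarkar [5] for diverging dimension.

The second direction concerns the percolation threshold. Its expansion is known above six dimensions [6,7]. For long finite range on the lattice, the order of its shift in lower dimensions was determined by Frei and Perkins [8], Hong [9] and Qiu [10]. Qiu also bounds the density of the infinite cluster, up to constant factors, at a large fixed multiple of that shift. Formal expansions in the inverse range are used in population dynamics [11]. To our knowledge, no correction to the size of the giant cluster has been proved.

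Our main result is this correction, with its exact coefficient and a second order error bound. It requires no assumption on the tail of the connection probability beyond integrability. For a fixed profile it also determines exactly when the description by a single parameter is asymptotically correct. The proof borrows two ideas: a spatial form of Ball's Wald identity for epidemics [12], and the counting of binary trees used in multiscale renormalization [13].

Section II defines the model and Section III states the results. Sections IV–VI prove the corrected formula. Section VII treats finite networks and the fractal model.

## II. The Random Ad Hoc Network Model

Place $N$ nodes independently and uniformly in a cube of volume $N$ in $\mathbb R^d$, $d\ge2$. Nodes at $x$ and $y$ are linked, independently of other pairs, with probability $\phi(x-y)$. The *connection function* $\phi$ is any integrable, nonincreasing function of $|x|$ with values in $[0,1]$. Let $S_N$ be the fraction of nodes in the largest cluster.

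In the infinite network the nodes form a Poisson process $\mathcal P$ of unit density. Let $\theta$ be the probability that a node added at the origin belongs to an infinite cluster. Put
$$c=\int\phi,\qquad a=\sup\phi,\qquad \ell_k=\phi^{*k}(0).$$
Here $c$ is the average degree. For $k\ge3$, $\ell_k$ is twice the mean number of $k$-cycles through a node.

In these units the fractal model of [2] is, for $d=2$ and $\beta>2$,
$$\phi(x)=a\Big(1+\frac{\sqrt\pi\,|x|}{\beta}\Big)^{-\beta},\qquad c=\frac{2a\beta^2}{(\beta-1)(\beta-2)}.\tag{1}$$

## III. Connectivity in Random Networks

In a random graph of average degree $c>1$, the giant cluster fraction $\rho$ solves
$$c=\frac{-\log(1-\rho)}{\rho}.\tag{2}$$
Write $q=1-\rho$ and $\varepsilon=c-1$, and recall that $cq<1$. Define the *loop sum* and the *Ginzburg parameter* by
$$\Lambda=\frac12\sum_{k\ge3}(k-1)q^{k-2}\ell_k,\qquad g=\frac{\ell_2+2\Lambda}{\varepsilon}+\frac{a^2}{\varepsilon^2}.\tag{3}$$

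**Theorem.** *Let $d\ge2$ and $c_1>1$. There are $g_0>0$ and $C$, depending only on $d$ and $c_1$, such that every connection function with $1<c\le c_1$ and $g\le g_0$ satisfies $\theta>0$ and*
$$\Big|\,\theta-\rho+\frac{q\rho}{1-cq}\,\Lambda\,\Big|\le C\rho\,g^2.\tag{4}$$
*In the plane, moreover, $S_N\to\theta$ in probability.*

Since $d\rho/dc=q\rho/(1-cq)$, the theorem replaces (2) by
$$c=\frac{-\log(1-\theta)}{\theta}+\Lambda+O(\varepsilon g^2).$$
At $q=1$ the first coefficients of $\Lambda$ are $1,\frac32,2$. These agree with the triangle, square and pentagon coefficients in the threshold expansion of [7].

**Corollary 1.** *Fix a bounded, radially nonincreasing probability density $\varphi$. For all $1<c\le c_1$ and all $R$ such that $\phi=cR^{-d}\varphi(\cdot/R)\le1$,*
$$1-\theta/\rho\asymp\min(1,\Lambda/\varepsilon),\tag{5}$$
*with constants depending only on $\varphi$ and $c_1$. In particular, $\theta<\rho$ for every connection function with $c>1$.*

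**Corollary 2.** *In the fractal model (1), fix $c>1$ and let $\beta\downarrow2$. Then*
$$\lim_{N\to\infty}S_N=\rho-\frac{c^3q^2\rho}{1-cq}\,\frac{I}{32\pi^2}\,(\beta-2)^3+O\big((\beta-2)^4\big),\tag{6}$$
*where $I=w^{*3}(0)<\infty$ and $w(x)=(1+|x|)^{-2}$ on $\mathbb R^2$.*

## IV. The Exposure Field

In Sections IV–VI all constants depend only on $d$ and $c_1$, and $g$ is sufficiently small. We use $q\asymp1$ and $\rho\asymp1-cq\asymp\varepsilon$. We also use that convolutions of radially nonincreasing functions are radially nonincreasing. Fourier integrals include the factor $(2\pi)^{-d}$. The notation $A=O_j(t)$ means $E|A|^j\le(Ct)^j$, uniformly in position if $A$ is a field.

Define
$$J=-\log(1-\phi),\qquad G=\sum_{k\ge1}q^{k-1}J^{*k},\qquad G_0=\sum_{k\ge1}q^{k-1}\phi^{*k}.$$
By (3), $\|G_0\|_2^2=\ell_2+2\Lambda\le\varepsilon g$ and $a\le\varepsilon\sqrt g$. Since $0\le J-\phi\le\phi^2$,
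$$\|J-\phi\|_1\le\varepsilon g,\qquad \|J-\phi\|_2\le\varepsilon\sqrt g\,\|G_0\|_2.$$
Hence $1-q\|J\|_1=(1-cq)(1+O(g))$. The identities
$$\hat G=\frac{1-q\hat\phi}{1-q\hat J}\,\hat G_0+\frac{\hat J-\hat\phi}{1-q\hat J},\qquad G=J+qJ*G$$
then give
$$\|G\|_1\asymp\varepsilon^{-1},\qquad B:=\|G\|_2^2\le C\varepsilon g,\qquad \|G\|_\infty\le2a+B\le C\varepsilon\sqrt g.\tag{7}$$

**An exact identity.** Let $h(x)=h_0\mathbf 1_{|x|>r}$ with $h_0>0$. Mark the node at $x$ independently with probability $1-e^{-h(x)}$. Let $\xi$ be the counting measure of the nodes whose cluster contains a mark. Define the *exposure* $U$ and the noise $W$ by
$$U=h+J*\xi,\qquad F(U)=1-e^{-U},\qquad W(f)=\xi(f)-\int fF(U).$$
We claim that, for every bounded integrable $f$,
$$E\exp\Big(W(f)-\int(e^f-1-f)F(U)\Big)=1.\tag{8}$$

Let $\xi_k$ count the nodes at most $k$ hops from a marked node. Put $U_k=h+J*\xi_k$, with $\xi_{-1}=0$ and $U_{-2}=0$. By Poisson thinning, given the earlier generations, $\xi_k-\xi_{k-1}$ is a Poisson process of intensity $F(U_{k-1})-F(U_{k-2})$. Thus
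$$\exp\Big(\xi_k(f)-\int(e^f-1)F(U_{k-1})\Big)$$
is a martingale of mean one. It is dominated by the integrable variable $\exp(\mathcal P(|f|)+\|e^f-1\|_1)$, and letting $k\to\infty$ proves (8).

As $r\to\infty$, $\xi$ decreases to the counting measure of the nodes in infinite clusters. By dominated convergence, (8) holds in this limit too. We denote this case by $r=\infty$. The fields are then stationary, $h=0$, and $EF(U(0))=\theta$.

**The equation for the exposure.** Put
$$U^*=c\rho,\qquad H(U)=F(U)-qU,\qquad Z(x)=W(G(x-\cdot)).$$
The function $H$ is maximal at $U^*$, where it equals $\rho(1-cq)$. We have $U=h+J*(qU+H(U)+W)$. Since $q\|J\|_1<1$ and $EU$ is bounded, iteration gives
$$U=h+qG*h+G*H(U)+Z.$$
Introduce the normalized quantities
$$v=\frac U{U^*},\qquad z=\frac Z{U^*},\qquad \mu=\frac G{\|G\|_1},\qquad \mathcal H(v)=\frac{H(U^*v)}{H(U^*)}.$$
The equation becomes
$$v=s+m\,\mu*\mathcal H(v)+z,\tag{9}$$
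where $s=(h+qG*h)/U^*$ and $m=\|G\|_1H(U^*)/U^*\in[1,1+Cg]$.

For finite $r$ we choose $h_0$ so that $s(x)\to3\delta$ as $|x|\to\infty$. The constant $\delta\le1/3$ is fixed in Section V. Then $0\le s\le3\delta$. Since $\mathcal H\le1$ and $v\ge0$, (9) implies
$$v\le s+m+z,\qquad \mu*(1-\mathcal H(v))\le2+|z|.\tag{10}$$

We have $\mathcal H(0)=0$, $\mathcal H(1)=1$ and $\mathcal H'(1)=0$. The function $-\mathcal H''$ is bounded above on $[0,\infty)$ and is bounded away from zero on $[0,1]$. So for some constant $\sigma\in(0,1]$,
$$\mathcal H(v)\ge v+\sigma v(1-v)\ \ (0\le v\le1),\qquad 0\le1-\mathcal H(v)\le C(v-1)^2\ \ (v\ge0).\tag{11}$$

**Concentration.** Let $L$ be the radius of the centered ball of $\mu$-mass $1/2$. Fix a constant $M$ depending only on $d$.

**Lemma 1.** *There is $\kappa\asymp g^{-1/2}$ such that, if no ball of radius $L$ contains more than $M$ of the points $x_1,\dots,x_j$, then*
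$$E\exp\Big(\kappa\sum_i|z(x_i)|\Big)\le(2e)^j.$$
*In particular, $z=O_j(\sqrt g)$ for every fixed $j$.*

*Proof.* For a finite measure $\nu\ge0$, let $|\nu|$ be its mass and $[\nu]$ the supremum of its masses on balls of radius $L$. If $K\ge0$ is radially nonincreasing, then
$$\int_{|x-y|>L}K(x-y)\,\nu(dy)\le C[\nu]L^{-d}\|K\|_1.\tag{12}$$
Indeed, $K$ capped at its value at radius $L$ is a mixture of indicators of balls of radii $t\ge L$. Such a ball has $\nu$-mass at most $C[\nu](t/L)^d$.

The choice of $L$ gives $L^{-d}\|G\|_1\le C\|G\|_\infty$ and, by Cauchy–Schwarz, $L^{-d}\|G\|_1^2\le CB$. Applying (12) to $G$ and to $G*G$, we get
$$G*\nu\le C\|G\|_\infty[\nu],\qquad G*G*\nu\le CB[\nu].$$
Consequently the measure $\nu'=4(G*\nu)^2dx$ satisfies
$$|\nu'|\le CB[\nu]|\nu|,\qquad [\nu']\le CB[\nu]^2.$$
For the second bound, fix a ball of radius $L$. The part of $\nu$ in the doubled ball has mass at most $C[\nu]$, so it contributes at most $CB[\nu]^2$. By (12), the rest contributes at most $CL^{-d}\|G\|_1^2[\nu]^2$.

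Suppose that $[\nu]$ is at most a small constant times $1/(\varepsilon\sqrt g)$. By (7), we then have $G*\nu\le\frac12$, $|\nu'|\le|\nu|/2$ and $[\nu']\le[\nu]/2$. Let $|f|\le G*\nu$. By (10), $F(U)\le U\le C\varepsilon+Z$. Cauchy–Schwarz and (8), applied to $2f$, give
$$\log Ee^{W(f)}\le\tfrac12\log E\exp\int4f^2F(U)\le C\varepsilon|\nu'|+\tfrac12\log Ee^{W(G*\nu')}.$$
Iterate this inequality. The remainder tends to zero, because $\log Ee^{W(f)}\le2\|f\|_1$ for $0\le f\le1$. We obtain
$$\log Ee^{W(f)}\le C\varepsilon B[\nu]|\nu|.$$

Take $\nu=(\kappa/U^*)\sum_i\delta_{x_i}$ and $f=(\kappa/U^*)\sum_i\pm G(x_i-\cdot)$. The right side is at most $Cg\kappa^2j$. If $\kappa$ is a small constant times $g^{-1/2}$, this is at most $j$ and the condition on $[\nu]$ holds. Summing over the signs finishes the proof. ∎

## V. The Absence of Large Holes

For $r=\infty$, the equation without noise has the constant solutions $v=0$ and $v\approx1$. We must show that the network chooses the second almost everywhere.

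**Lemma 2.** *There is a constant $\delta>0$ such that $P(v(0)<\delta)\le Cg^6$ for $r=\infty$.*

Since $v(0)$ decreases to its limit as $r\to\infty$, it suffices to prove the bound uniformly for finite $r$. This takes four steps.

**a. Amplification.** Put $\tau=1+\sigma/2$ and $\omega(v)=\min(\tau v,1/2)$. By (11), $\mathcal H\ge\omega$ on $[0,1+\delta']$ for some constant $\delta'>0$.

Let $\alpha_d$ be the volume ratio of a cube of diameter $1$ to a ball of radius $2$. Fix $k\ge1$ with $\tau^k\alpha_d\ge32$. Then fix $\delta\le1/3$ with $\tau^k\delta\le1/2$ and $3\delta\le\delta'/4$.

Let $\Delta=(\omega(v)-\mathcal H(v))_+$. If $\Delta>0$, then $v>1+\delta'$, and so $z\ge(v-1)/2$ by (10). Hence
$$\Delta\le Cz^2,\qquad \Delta\le1-\mathcal H(v).\tag{13}$$
With $\eta=|z|+m\,\mu*\Delta$, (9) gives $v\ge s+\mu*\omega(v)-\eta$.

Let $\chi=\min(v/\delta,1)$. The function $\omega$ is nondecreasing and $2$-Lipschitz, and it is linear up to the value $1/2$. Starting from $v\ge\delta\chi$, induction therefore gives
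$$v\ge s+\delta\tau^k\,\mu^{*k}*\chi-\eta_k,\qquad \eta_k=\sum_{i=0}^{k-1}2^i\mu^{*i}*\eta.\tag{14}$$
By Lemma 1 and (13), $\eta_k=O_{12}(\sqrt g)$.

**b. Noisy cells are sparse.** Tile space by the cells of the grid $b\mathbb Z^d$, where $b=L/\sqrt d$. Write $\langle\cdot\rangle_Q$ for the average over a cube $Q$. Call a cell $Q$ *noisy* if $\langle\eta_k\rangle_Q\ge2^{-d-2}\delta$. We claim that for every finite set $\mathcal S$ of cells,
$$P(\text{all cells of }\mathcal S\text{ are noisy})\le p^{|\mathcal S|},\qquad p=e^{-1/(C\sqrt g)}.\tag{15}$$

Let $Q^+$ be the cube concentric with $Q$ of side $b+2L$, and put $\zeta_Q=\langle z^2\rangle_{Q^+}^{1/2}$. The first bound in (13) gives $\langle\Delta\rangle_Q\le C\zeta_Q^2$. The second bound, with (10) and the choice of $L$, gives
$$\int_Q\Delta\le2\int_{Q^+}\mu*(1-\mathcal H(v))\le Cb^d(1+\zeta_Q).$$
Together these imply the linear bound $\langle|z|+\Delta\rangle_Q\le C\zeta_Q$.

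Next, $\eta_k\le C\mu_1*(|z|+\Delta)$, where $\mu_1=(k+1)^{-1}\sum_{i=0}^k\mu^{*i}$ is a probability measure. Let $w_Q\le1$ be the supremum over $Q$ of $\mu_1*\mathbf 1_{\cup\mathcal S}$. If $\mathcal S$ is enlarged by all adjacent cells, the corresponding convolution is at least $w_Q$ throughout $Q$. So $\sum_Qw_Q\le3^d|\mathcal S|$. The event in (15) implies
$$\sum_Qw_Q\zeta_Q\ge|\mathcal S|/C.$$

Since $t\mapsto\max(e,e^{\sqrt t})$ is convex, $e^{\kappa\zeta_Q}\le A_Q:=e\langle e^{\kappa|z|}\rangle_{Q^+}$. By Lemma 1, a product of $j$ distinct factors $A_Q$ has mean at most $(2e^2)^j$. Using $A^w\le1+wA$ for $0\le w\le1$ and expanding the product, we find
$$E\exp\Big(\kappa\sum_Qw_Q\zeta_Q\Big)\le\prod_Q(1+2e^2w_Q)\le e^{C|\mathcal S|}.$$
Markov's inequality proves (15).

**c. Scales.** A cube of *level* $i$ is an axis-parallel cube of side $2^ib$, in any position. Let $Q_i$ be the one centered at the origin.

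Write $\mu^{*k}$ as a mixture of uniform distributions on centered balls. Let $\Pi_i$ be the weight of the radii in $[2^iL,2^{i+1}L)$. Because $\mu$ is radially nonincreasing, $\mu^{*k}$ gives the centered ball of radius $L$ mass at most $1/2$. Therefore $\sum_{i\ge0}\Pi_i\ge1/2$.

Divide the levels into blocks $[n_j,n_{j+1})$, with $n_0=0$ and $n_{j+1}=n_j+j+5$. Either the even or the odd blocks carry weight at least $1/4$. Call these blocks *heavy* and the others *light*.

Call a point $x$ *supported* if, for each level in a heavy block, $x$ lies in a cube of that level with $\langle\chi\rangle\ge1/4$. At such a point $\mu^{*k}*\chi(x)\ge\alpha_d/16$. So by (14),
$$v(x)\ge2\delta-\eta_k(x),\qquad\text{and hence}\qquad\chi(x)\ge1-\eta_k(x)/\delta.\tag{16}$$

The same inequalities hold for all sufficiently distant $x$, since there $s\ge2\delta$. By (15) and the Borel–Cantelli lemma, at most a tenth of the cells in $Q_i$ are noisy once $i$ is large. Thus, almost surely, $\langle\chi\rangle_{Q_i}\ge1/2$ for all large $i$.

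**d. A hole forces many noisy cells.** Suppose that $\langle\chi\rangle_{Q_i}<1/2$ for some $i$, and let $i_0$ be the largest such level. Sliding a cube continuously inside $Q_{i_0+1}$, we find a *root* cube of level $i_0$ with $\langle\chi\rangle=1/2$. We refine it by two operations.

*Halving.* A cube of level $i\ge1$ contains a cube of level $i-1$ with the same average. To find it, slide a cube from the one of its $2^d$ tiles with the smallest average to the one with the largest.

*Splitting.* A cube of level $n_{j+1}$ contains two cubes of level $n_j$ with the following properties: their distance in the maximum norm is at least their side, and their averages are within $2\cdot4^{-j-3}$ of the parent's.

To see this, tile the parent by $K^d$ cubes, where $K=2^{j+5}$. By sliding, find a first cube with exactly the parent's average. Delete the tiles closer to it than one side length. They form a box of at most four tiles in each direction. **Because $d\ge2$**, the remaining tiles are connected through faces. The average over them differs from the parent's by at most $4^d/(K^d-4^d)\le2\cdot4^{-j-3}$. Sliding through these tiles produces the second cube.

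Starting from the root, split across every light block that lies entirely below level $i_0$, and halve at all other levels. Let $t$ be the number of such blocks. We obtain $2^t$ leaves of level $0$, at mutual distance at least $b$ in the maximum norm. The changes of the average sum to less than $1/4$, so all cubes of the tree have average in $[1/4,3/4]$.

Every point of a leaf is supported. For levels up to $i_0$ we use the leaf and its ancestors, and for larger levels the cubes $Q_i$. By (16), each leaf has $\langle\eta_k\rangle\ge\delta/4$, so it overlaps a noisy cell. These $2^t$ cells are distinct.

We count the possible sets of cells for given $t$. As $i_0<n_{2t+2}$, the first cell has at most $2^{C(t+1)^2}$ positions. A splitting with $2^u$ leaves below it takes place in a cube of level at most $n_{2u}\le Cu^2$. So the displacement between the first cells of its two branches has at most $2^{Cu^2}$ values. There are $2^{t-u}$ such splittings. The number of sets is therefore at most
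$$2^{C(t+1)^2}\prod_{u=1}^t2^{Cu^22^{t-u}}\le C^{2^t}.$$
By (15), the probability that some $Q_i$ has average below $1/2$ is at most $\sum_{t\ge0}(Cp)^{2^t}\le C'p$.

Outside this event the origin is supported. Hence, by (16),
$$P(v(0)<\delta)\le C'p+P(\eta_k(0)>\delta)\le Cg^6.$$
This proves Lemma 2. ∎

## VI. The Loop Correction

From now on $r=\infty$, so that $s=0$.

**Size of the fluctuations.** Let $v_-=(1-v)_+$. From (9) and $m\ge1$,
$$v_-\le m\,\mu*(1-\mathcal H(v))+|z|.$$
From (10) and (11),
$$1-\mathcal H(v)\le(1-\sigma\delta)v_-+\mathbf 1_{v<\delta}+C(g+|z|)^2.$$
Let $\|v_-\|=(Ev_-(0)^{12})^{1/12}\le1$. Stationarity and Lemmas 1 and 2 give
$$\|v_-\|\le m(1-\sigma\delta)\|v_-\|+C\sqrt g.$$
So $\|v_-\|\le C\sqrt g$. Together with (10), this shows that $u:=U-U^*=O_{12}(\varepsilon\sqrt g)$.

Let $D=H(U^*)-H(U)=q(e^{-u}-1+u)$. Then $0\le D\le u^2/2$ and $|D-qu^2/2|\le|u|^3/6$. Equation (9) reads $u=(m-1)U^*-G*D+Z$. It follows that
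$$u-Z=O_6(\varepsilon g),\qquad D=\tfrac q2Z^2+O_4(\varepsilon^2g^{3/2}).$$
By (8), $EZ=0$. Since $F(U)=\rho+qu-D$, we obtain
$$\theta=\rho+O(\varepsilon g).\tag{17}$$
In particular $\theta>0$.

The centered field $X=F(U)-\theta$ equals $qZ-(\delta_0+qG)*(D-ED)$, where $\delta_0$ is the unit mass at the origin. Thus $X=X_1+X_2+X_3$, with
$$X_1=qZ,\qquad X_2=-\tfrac q2(\delta_0+qG)*(Z^2-EZ^2),\qquad X_j=O_4(\varepsilon g^{j/2}).\tag{18}$$

**Moments of the noise.** Apply (8) to $t_1f_1+t_2f_2+t_3f_3$ and differentiate at zero. The domination used to prove (8) justifies this. We get
$$E[W(f_1)W(f_2)]=\theta\int f_1f_2,\tag{19}$$
$$E[W(f_1)W(f_2)W(f_3)]=\theta\int f_1f_2f_3+\sum_{\rm cyclic}E\Big[W(f_1)\int f_2f_3X\Big].$$
Take two translates of $G$ and the function $\phi*G$. Their squared $L^2$ norms are $O(B)$, and $\|\phi*G\|_\infty\le B$. By Cauchy–Schwarz, uniformly in $x$ and $y$,
$$E[Z(x)Z(y)(\phi*Z)(0)]=O(\varepsilon B^2+\varepsilon^2gB)=O(\varepsilon^3g^2).\tag{20}$$

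**The equation of state.** Take $f=-J$ in (8), and put $Y=\phi*X$. Since $e^{-J}=1-\phi$, we obtain the exact relation
$$e^{-c\theta}=E\big[(1-\theta-X(0))\,e^{Y(0)}\big].$$
Here $|Y|\le c$, so we may expand the exponential. The terms of order four and higher are $O(\varepsilon^4g^2)$. By (18) and (20), the cubic terms $EY^3$ and $E[XY^2]$ are $O(\varepsilon^3g^2)$. Therefore
$$e^{-c\theta}-1+\theta=\tfrac{1-\theta}2EY^2-E[XY]+O(\varepsilon^2g^2).$$

Insert (18) into the two quadratic terms. By stationarity and the symmetry of $\phi$, the cross terms between $X_1$ and $X_2$ are integrals of $E[X_2(x)(\phi*X_1)(0)]$ against measures of bounded mass. By (20) and (7), they are $O(\varepsilon^2g^2)$. The same bound holds directly for all other terms except those containing only $X_1$. We evaluate these by (19) and use (17), which gives
$$e^{-c\theta}-1+\theta=-q^2\rho\int\Big(\hat\phi-\frac q2\hat\phi^2\Big)\hat G^2+O(\varepsilon^2g^2).\tag{21}$$

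We may replace $G$ by $G_0$ here. Indeed,
$$|\hat G-\hat G_0|=\frac{|\hat J-\hat\phi|}{|1-q\hat J|\,|1-q\hat\phi|}\le\frac{Cg}{|1-q\hat\phi|},$$
so $\int|\hat\phi|\,|\hat G^2-\hat G_0^2|\le Cg\int|\hat G_0|(|\hat G|+|\hat G_0|)\le C\varepsilon g^2$. Moreover,
$$q^2\int\Big(\hat\phi-\frac q2\hat\phi^2\Big)\hat G_0^2=\frac q2\int\big[1-(1-q\hat\phi)^2\big]\hat G_0^2=\frac q2\big(\|G_0\|_2^2-\ell_2\big)=q\Lambda.$$
By (17), the left side of (21) equals $(1-cq)(\theta-\rho)+O(\varepsilon^2g^2)$. Dividing by $1-cq\asymp\varepsilon\asymp\rho$ proves (4).

## VII. Finite Networks and Fractal Neighborships

**Finite networks.** Let $d=2$. We use two known results.

- The infinite cluster is almost surely unique when it exists [14].
- Suppose that the connection function has bounded support and the Poisson density $\lambda$ is strictly supercritical. Then the size of the largest cluster in a square, divided by the area, converges in probability to $\lambda$ times the percolation probability [15].

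Choose $g_0$ so that Sections IV–VI apply whenever $g\le2g_0$. Consider $\phi((1+t)x)\mathbf 1_{|x|\le r}\le\phi(x)$. For small $t>0$ and large $r$, its average degree is close to $c$ and its Ginzburg parameter is at most $2g_0$. So it percolates. After rescaling, a truncation of $\phi$ percolates at some density below one.

Hence, for $\lambda<1$ close to one and $r$ large, the network with density $\lambda$ and links of length at most $r$ is strictly supercritical. Let $\theta_{\lambda,r}$ be its percolation probability. Its restriction to the square can be coupled to lie inside the $N$-node network with probability tending to one. Thus $S_N\ge\lambda\theta_{\lambda,r}-o(1)$ in probability.

As $\lambda\uparrow1$ and $r\uparrow\infty$, these networks increase to the full one. By uniqueness, if the origin percolates in the full network, a finite path joins it to the infinite cluster of a fixed truncated network. Therefore $\theta_{\lambda,r}\uparrow\theta$.

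Conversely, $ES_N$ is at most $j/N$ plus the probability that a given node has a cluster of at least $j$ nodes. Compare with a Poisson network of density $\lambda>1$. Let $N\to\infty$, then $\lambda\downarrow1$, and then $j\to\infty$. This gives $\limsup ES_N\le\theta$, for any connection function. With the lower bound, $S_N\to\theta$ in probability, and the theorem is proved.

**Proof of Corollary 1.** Put $g_*=\Lambda/\varepsilon$. We have $\ell_2\asymp\ell_3\asymp a\asymp R^{-d}$ and $\Lambda\ge q\ell_3$. Hence $g\le C(g_*+g_*^2)$. So (4) proves (5) whenever $g_*$ is at most a small constant $g_1$.

For $g_*>g_1$ we use that $\theta$ is nondecreasing in $R$ at fixed $c$, as in [16]. To see this, take the network with density $1/t$, where $0<t<1$. Keeping each node other than the origin with probability $t$ gives the model of range $R$. Keeping each link with probability $t$ gives, after rescaling, the model of range $Rt^{-1/d}$. By Hammersley's comparison of site and bond percolation [17], the second percolates with at least the probability of the first.

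Now increase $R$ until $g_*=g_1$. This bounds $1-\theta/\rho$ below by a positive constant. ∎

**Proof of Corollary 2.** Equation (1) gives $a=\frac c8(\beta-2)(1+O(\beta-2))$. Since $w\in L^{4/3}\cap L^2$, Young's inequality gives $\ell_2=O(a^2)$ and $\ell_4=O(a^4)$. Also $\ell_k\le c^{k-4}\ell_4$ for $k\ge4$. Thus $g=O(a^2)$ and $\Lambda=q\ell_3+O(a^4)$.

The difference between $(1+|x|)^{-\beta}$ and $w$ has $L^{3/2}$ norm $O(\beta-2)$. By Young's inequality again,
$$\ell_3=a^3\frac{\beta^4}{\pi^2}\big(I+O(\beta-2)\big)=\frac{c^3I}{32\pi^2}(\beta-2)^3+O\big((\beta-2)^4\big).$$
Substitution into (4) proves (6). ∎

**When the average degree suffices.** Let the fractal profile have a free range, so that $\varphi\propto(1+|x|)^{-\beta}$ in the plane, and let $\varepsilon\le1/2$. By Plancherel's identity,
$$\Lambda\asymp a\int\frac{\hat\varphi(\mathbf k)^2\,d^2\mathbf k}{(\varepsilon+1-\hat\varphi(\mathbf k))^2}.$$
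Near the origin, $1-\hat\varphi$ has order $|\mathbf k|^{\min(\beta-2,2)}$, with an extra factor $\log(1/|\mathbf k|)$ at $\beta=4$. By Corollary 1, $\theta/\rho\to1$ if and only if the following quantity tends to zero.

| Exponent | Order of $\Lambda/\varepsilon$ |
|---|---|
| $2<\beta<3$ | $a/\varepsilon$ |
| $\beta=3$ | $a\log(1/\varepsilon)/\varepsilon$ |
| $3<\beta<4$ | $a\,\varepsilon^{2/(\beta-2)-3}$ |
| $\beta=4$ | $a/(\varepsilon^2\log(1/\varepsilon))$ |
| $\beta>4$ | $a/\varepsilon^2$ |

For a profile of finite variance in $d$ dimensions, the same calculation puts the boundary of validity at $\varepsilon\asymp R^{-1}$, $R^{-2}$, $R^{-4}\log R$ and $R^{-d}$, for $d=2$, $3$, $4$ and $d\ge5$ respectively. These are the scales of the lattice threshold shift in [8–10].

## VIII. Conclusions

At any finite average degree above one, the giant cluster of a random ad hoc network is strictly smaller than in a random graph. When the Ginzburg parameter is small, the loops lower the effective average degree from $c$ to $c-\Lambda$, with an error of second order that is uniform over all connection functions. For a fixed profile, the random graph formula is asymptotically correct exactly when $\Lambda/(c-1)\to0$.

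In the fractal model the single parameter law fails for every $\beta>2$, but its error vanishes like $(\beta-2)^3$ as $\beta\downarrow2$. We have not treated $\beta\le2$, where the average degree diverges, or the interior of the critical window. The constant $g_0$ is not evaluated numerically.
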